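\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\keywords{Projections over finite fields, Kakeya sets, second moment method}
\subjclass[2020]{52C10 (primary), 05D40, 28A80 (secondary)}

\title[The finite-field Peres--Schlag theorem]
{A short proof of the finite-field\\ Peres--Schlag projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong, Liang and Shen showed that if $E\subseteq\mathbb F_q^n$ has at least $q^s$
elements, where $s>l+1$, then almost every $l$-dimensional projection of $E$ is
onto. We give a short, self-contained proof of the quantitative form of their
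theorem: for every $q$, the proportion of exceptional projections is at most
$(l+1)^{l+1}q^{l+1}/|E|$. The proof uses Chebyshev's inequality and the fact that
a nonzero polynomial in one variable has no more roots than its degree. It needs
neither the method of multiplicities nor the Schwartz--Zippel lemma.
\end{abstract}
\maketitle

\section{Introduction}

Projection theorems describe the typical shadow of a set in terms of the size of
the set. The results of Marstrand \cite{Marstrand} and Mattila \cite{Mattila}
determine the Hausdorff dimension of a typical projection. For the existence of
interior points, the basic result is due to Peres and Schlag
\cite[Corollary~6.2]{PS}.

\begin{thm}
A Borel subset of $\mathbb R^n$ of Hausdorff dimension greater than $2l$ projects
onto a set with nonempty interior in almost every $l$-dimensional subspace.
\end{thm}

Hong, Liang and Shen \cite{HLS} proved that over finite fields the correct
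threshold is $l+1$. The purpose of this note is to give a simpler proof of that
theorem. Their Euclidean results, which they have since strengthened in
\cite{HLS2}, are not treated here.

\subsection{Finite-field setting}

Let $q$ be a prime power, and let $G(n,l)$ be the set of $l$-dimensional linear
subspaces of $\F^n$. For $V\in G(n,l)$, let $V^\perp$ be its annihilator under the
dot product, and let $\Pi_V\colon\F^n\to\F^n/V^\perp$ be the quotient map. The
projection $\Pi_V(E)$ is \emph{full} if it is all of $\F^n/V^\perp$, that is, if
$E$ meets every coset of $V^\perp$. Put
\[
    \alpha_l(E):=
    \frac{|\{V\in G(n,l):\Pi_V(E)\text{ is not full}\}|}{|G(n,l)|}.
\]
Over prime fields, Chen \cite{Chen} showed that $\alpha_l(E)\to0$ as $q\to\infty$
when $|E|\gtrsim q^s$ with $s>2l$. We prove the theorem of Hong, Liang and Shen in
the following form.

\begin{thm}\label{thm:main}
Let $1\le l<n$, and let $E\subseteq\F^n$ be nonempty. Then
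\begin{equation}\label{eq:main}
    \alpha_l(E)\le (l+1)^{l+1}\,\frac{q^{l+1}}{|E|}.
\end{equation}
In particular, if $|E|\gtrsim q^s$ with $s>l+1$, then $\Pi_V(E)$ is full for a
proportion $1-o_q(1)$ of the subspaces $V\in G(n,l)$.
\end{thm}

The last assertion is \cite[Theorem~1.2]{HLS}. Inequality \eqref{eq:main} is the
estimate \cite[(3.3)]{HLS} behind it, with an explicit constant that does not
depend on $n$. The exponent $l+1$ cannot be lowered \cite[Proposition~1.3]{HLS}.

The main ingredient in \cite{HLS} is a lower bound for sets containing $m$-planes
in many directions \cite[Theorem~1.5]{HLS}. Here that bound is obtained afterwards,
by taking complements.

\begin{cor}\label{cor:kakeya}
Let $1\le m<n$ and $0<\alpha\le1$. If $K\subseteq\F^n$ contains a translate of at
least $\alpha|G(n,m)|$ of the subspaces in $G(n,m)$, then
\[
    |K|\ge q^n-(n-m+1)^{n-m+1}\,\alpha^{-1}q^{n-m+1}.
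\]
\end{cor}

\subsection{Earlier proofs}

We know of three earlier arguments that give \eqref{eq:main} with some constant.
All three rest on the method of multiplicities \cite{DKSS}.

The proof in \cite{HLS} follows Ellenberg, Oberlin and Tao \cite{EOT}. It
interpolates a polynomial vanishing to high order on the complement of $E$, shows
that this polynomial vanishes identically on many $(n-l)$-planes, and bounds the
number of their directions by an induction along flags of subspaces.

Ordentlich, Regev and Weiss \cite[Section~2.4 and Appendix~A]{ORW}, adapting
\cite{KLSS}, had proved a Kakeya bound that implies \eqref{eq:main} with the
constant $n$. They use Hasse derivatives and two applications of the
Schwartz--Zippel lemma with multiplicities.

The closest work to ours is that of Lund \cite{Lund}, whose Corollary~1.1 implies
\eqref{eq:main} with the constant $2^{l+5}$ and also controls the sizes of the
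fibers. He combines Chebyshev's inequality with an average over quotients of
dimension $l+1$. In each quotient he invokes a Furstenberg set estimate of Dhar and
Dvir \cite[Theorem~6.14]{DD}, which is proved with multiplicities and a refined
Schwartz--Zippel lemma. For large $l$ his constant is better than ours, and our aim
is only to simplify the proof.

We also use a second moment estimate in dimension $l+1$. That idea is not ours:
besides \cite{Lund}, see \cite{ADMPT,DDL,DD} for related reductions. The
simplification lies in the Kakeya step. If $(T,Y)\colon\F^n\to\F\times\F^l$ is a
uniformly random affine map, then so is $Y-Ta\colon\F^n\to\F^l$, for each
\emph{fixed} $a\in\F^l$. We are therefore free to test only those slopes $a$ that
lie in one fixed grid, of side about $q/(l+1)$. For lines with such slopes, the
Kakeya estimate that we need can be read off from the degrees of explicit products
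of linear forms. The resulting proof quotes no Kakeya or Furstenberg theorem.

\subsection*{Notation}

We write $A\gtrsim B$ if $A\ge cB$ with $c>0$ independent of $q$, and $o_q(1)$ for
a quantity that tends to zero as $q\to\infty$ with the other parameters fixed. A
\emph{uniformly random affine map} $\F^n\to\F^d$ is a map $x\mapsto Ax+u$, where
the entries of the $d\times n$ matrix $A$ and of the vector $u$ are independent and
uniform in $\F$. The zero polynomial has degree $-\infty$.

\subsection*{Organization}

Section~\ref{sec:kakeya} contains the Kakeya estimate for a grid of slopes.
Theorem~\ref{thm:main} and Corollary~\ref{cor:kakeya} are proved in
Section~\ref{sec:projection}.

\section{Almost Kakeya sets with slopes in a grid}\label{sec:kakeya}

Fix $l\ge1$ and a set $H\subseteq\F$ with $h:=\lceil q/(l+1)\rceil$ elements, so
that
\begin{equation}\label{eq:h}
    (l+1)(h-1)<q\le(l+1)h.
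\end{equation}
A \emph{line of slope} $a\in\F^l$ is a subset of $\F\times\F^l$ of the form
$\{(t,b+ta):t\in\F\}$, where $b\in\F^l$.

Up to its constant, the next inequality follows from the maximal estimate of
\cite{EOT}. The proof below is a variant of Dvir's argument \cite{Dvir}, from which
we take the idea of looking at the leading coefficient along a line. As in
\cite{DD}, the size of the set is bounded below by the dimension of a space of
polynomials adapted to the directions. The grid lets us write down a basis, namely
homogenized Lagrange polynomials times powers of $t$. Grids of directions also
appear in \cite{BBD}.

\begin{lem}\label{lem:grid}
Let $S\subseteq H^l$. If $K\subseteq\F\times\F^l$ contains a line of slope $a$ for
every $a\in S$, then $|K|\ge h|S|$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
For $a\in S$ and $0\le j<h$, define
\[
    P_{a,j}(t,y):=t^j\prod_{i=1}^{l}\ \prod_{c\in H\setminus\{a_i\}}(y_i-ct).
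\]
The functions $K\to\F$ form a vector space of dimension $|K|$, so it is enough to
show that these $h|S|$ polynomials are linearly independent as functions on $K$.

On a line $y=b+ta'$ with $a'\in H^l$, the factor $y_i-ct$ becomes
$b_i+(a'_i-c)t$. This is constant if $c=a'_i$, and has degree one otherwise. The
value $c=a'_i$ occurs in the $i$-th inner product exactly when $a'_i\ne a_i$. Hence
\begin{equation}\label{eq:degree}
    \deg_t P_{a,j}(t,b+ta')\le j+l(h-1),
    \quad\text{with equality if and only if }a=a'.
\end{equation}

Suppose that a nontrivial combination $\sum\lambda_{a,j}P_{a,j}$ vanishes on $K$.
Choose $(a',j')$ with $\lambda_{a',j'}\ne0$ and $j'$ as large as possible, and
restrict the combination to a line of slope $a'$ in $K$. By \eqref{eq:degree}, the
term indexed by $(a',j')$ has degree exactly $j'+l(h-1)$. Every other term with a
nonzero coefficient has either $j<j'$, or $j=j'$ and $a\ne a'$, and so has smaller
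degree. The restriction is thus a nonzero polynomial in $t$ of degree at most
$(l+1)(h-1)<q$. It vanishes at all $q$ elements of $\F$, a contradiction.
\end{proof}

\section{The sharp finite-field projection theorem}\label{sec:projection}

We now apply Lemma~\ref{lem:grid} to the set of points missed by a random image of
$E$. The size of this set is controlled by a standard second moment estimate.

\begin{lem}\label{lem:missed}
If $E\subseteq\F^n$ is nonempty and $\Phi\colon\F^n\to\F^d$ is a uniformly random
affine map, then
\[
    \EE\,|\F^d\setminus\Phi(E)|\le\frac{q^{2d}}{|E|}.
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:missed}]
Write $\Phi(x)=Ax+u$. For $x\ne x'$, the vector $\Phi(x')-\Phi(x)=A(x'-x)$ is
uniform, and $\Phi(x)$ is uniform given $A$. So the values of $\Phi$ are uniform
and pairwise independent. For each $z\in\F^d$, the number $N_z$ of points $x\in E$
with $\Phi(x)=z$ therefore has mean $\mu=|E|/q^d$ and variance at most $\mu$.
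Chebyshev's inequality gives $\PP(N_z=0)\le1/\mu$. Now sum over $z$.
\end{proof}

Taking $d=l$ would give only the threshold $2l$. We take $d=l+1$, and
Lemma~\ref{lem:grid} then gains a factor $h^{l+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\Psi(x)=Ax+u$ be a uniformly random affine map $\F^n\to\F^l$. If $A$ has
rank less than $l$, then $\Psi(E)\ne\F^l$. Conditionally on $A$ having rank $l$,
its row space $V$ is uniform in $G(n,l)$ and the fibers of $\Psi$ are the cosets of
$V^\perp$, so $\Psi(E)\ne\F^l$ with probability $\alpha_l(E)$. Therefore
\begin{equation}\label{eq:random}
    \PP\bigl(\Psi(E)\ne\F^l\bigr)\ge\alpha_l(E).
\end{equation}

Now let $\Phi=(T,Y)\colon\F^n\to\F\times\F^l$ be a uniformly random affine map. For
$a\in\F^l$ put $\Psi_a(x):=Y(x)-T(x)a$, and set
\[
    K:=(\F\times\F^l)\setminus\Phi(E),
    \qquad
    S:=\{a\in H^l:\Psi_a(E)\ne\F^l\}.
\]
Since $Y$ is uniform and independent of $T$, each $\Psi_a$ is a uniformly random
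affine map. Thus $\EE|S|\ge\alpha_l(E)h^l$ by \eqref{eq:random}.

If $a\in S$ and $b\notin\Psi_a(E)$, then $K$ contains the line
$\{(t,b+ta):t\in\F\}$, because $\Phi(x)=(t,b+ta)$ implies $\Psi_a(x)=b$. Hence
$h|S|\le|K|$ by Lemma~\ref{lem:grid}. Taking expectations and using
Lemma~\ref{lem:missed} with $d=l+1$, we obtain
\[
    \alpha_l(E)\,h^{l+1}\le h\,\EE|S|\le\EE|K|\le\frac{q^{2(l+1)}}{|E|}.
\]
As $h\ge q/(l+1)$ by \eqref{eq:h}, this is \eqref{eq:main}. Finally, if
$|E|\gtrsim q^s$ with $s>l+1$, then $\alpha_l(E)=O(q^{l+1-s})=o_q(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kakeya}]
Put $l:=n-m$ and $E:=\F^n\setminus K$. We may assume that $E$ is nonempty. The map
$V\mapsto V^\perp$ is a bijection from $G(n,l)$ to $G(n,m)$, and $K$ contains a
translate of $V^\perp$ exactly when $\Pi_V(E)$ is not full. Hence
$\alpha_l(E)\ge\alpha$, and \eqref{eq:main} gives
$q^n-|K|=|E|\le(l+1)^{l+1}\alpha^{-1}q^{l+1}$.
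\end{proof}

\begin{thebibliography}{99}

\bibitem{ADMPT}
N. Alon, M. Dietzfelbinger, P.~B. Miltersen, E. Petrank and G. Tardos,
{\it Linear hash functions}, J. ACM {\bf 46} (1999), no.~5, 667--683.

\bibitem{BBD}
S. Ball, A. Blokhuis and D. Domenzain, {\it A finite version of the Kakeya
problem}, Australas. J. Combin. {\bf 65} (2016), no.~3, 251--260.

\bibitem{Chen}
C. Chen, {\it Projections in vector spaces over finite fields}, Ann. Acad. Sci.
Fenn. Math. {\bf 43} (2018), no.~1, 171--185.

\bibitem{DD}
M. Dhar and Z. Dvir, {\it Linear hashing with $\ell_\infty$ guarantees and
two-sided Kakeya bounds}, TheoretiCS {\bf 3} (2024), Article 8.

\bibitem{DDL}
M. Dhar, Z. Dvir and B. Lund, {\it Simple proofs for Furstenberg sets over finite
fields}, Discrete Anal. (2021), Paper No.~22.

\bibitem{Dvir}
Z. Dvir, {\it On the size of Kakeya sets in finite fields}, J. Amer. Math. Soc.
{\bf 22} (2009), no.~4, 1093--1097.

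\bibitem{DKSS}
Z. Dvir, S. Kopparty, S. Saraf and M. Sudan, {\it Extensions to the method of
multiplicities, with applications to Kakeya sets and mergers}, SIAM J. Comput.
{\bf 42} (2013), no.~6, 2305--2328.

\bibitem{EOT}
J.~S. Ellenberg, R. Oberlin and T. Tao, {\it The Kakeya set and maximal conjectures
for algebraic varieties over finite fields}, Mathematika {\bf 56} (2010), no.~1,
1--25.

\bibitem{HLS}
G.-D. Hong, C.-W. Liang and C.-Y. Shen, {\it On the Peres--Schlag orthogonal
projection problem and Kakeya-type sets}, arXiv:2607.00366 (2026).

\bibitem{HLS2}
G.-D. Hong, C.-W. Liang and C.-Y. Shen, {\it The Peres--Schlag projection problem
and Kakeya maximal estimates}, arXiv:2612.38571 (2026).

\bibitem{KLSS}
S. Kopparty, V.~F. Lev, S. Saraf and M. Sudan, {\it Kakeya-type sets in finite
vector spaces}, J. Algebraic Combin. {\bf 34} (2011), no.~3, 337--355.

\bibitem{Lund}
B. Lund, {\it Two-sided linear hashing and quadratic density bounds for smooth
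lattice coverings}, arXiv:2609.20351 (2026).

\bibitem{Marstrand}
J.~M. Marstrand, {\it Some fundamental geometrical properties of plane sets of
fractional dimensions}, Proc. London Math. Soc. (3) {\bf 4} (1954), 257--302.

\bibitem{Mattila}
P. Mattila, {\it Hausdorff dimension, orthogonal projections and intersections with
planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. {\bf 1} (1975), no.~2, 227--244.

\bibitem{ORW}
O. Ordentlich, O. Regev and B. Weiss, {\it New bounds on the density of lattice
coverings}, J. Amer. Math. Soc. {\bf 35} (2022), no.~1, 295--308.

\bibitem{PS}
Y. Peres and W. Schlag, {\it Smoothness of projections, Bernoulli convolutions, and
the dimension of exceptions}, Duke Math. J. {\bf 102} (2000), no.~2, 193--251.

\end{thebibliography}
\end{document}
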